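\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mch}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal approximants of zero-free polynomials]{The optimal approximants of zero-free polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which polynomials $p$ minimize $\|1-pf\|$, over the span of a given finite set of monomials, for some polynomial $f$ without zeros in the closed polydisk. In the Hardy space they are exactly those that arise from arbitrary functions $f$, and a sign condition on the torus characterizes them. Thus the hypothesis of the Weak Shanks Conjecture puts no restriction on an optimal approximant. In every Dirichlet-type space on the polydisk these approximants can vanish at any prescribed point other than the origin, for any ordering of the monomials, and they are dense among all holomorphic functions. On the ball, every polynomial with nonzero constant term is such an approximant.
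\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A function $f$ in a Hilbert space of holomorphic functions is cyclic for the coordinate shifts when its polynomial multiples are dense. In the Hardy space of the disk $\D$, Beurling's theorem identifies these functions. No comparable description is known in several variables, and one way to approach the problem is to look at the polynomials $p$ that bring $pf$ closest to the constant $1$. This article asks which polynomials arise in that way.

Throughout, $d\geq 2$ and $\Omega$ is either the polydisk $\D^d$ or the unit ball $\B_d$ of $\C^d$. Accordingly, $\Gamma$ is the torus $\T^d$ or the unit sphere, with normalized Lebesgue measure $\sigma$. Let $\N=\{0,1,2,\dots\}$. By a \emph{Dirichlet-type space} $\mch$ we mean the space of holomorphic functions $f=\sum_{k\in\N^d}a_kz^k$ on $\Omega$ with
\[\|f\|^2=\sum_{k\in\N^d}|a_k|^2\omega_k<\infty,\]
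where
\[\omega_k=\prod_{i=1}^d(k_i+1)^{\alpha_i}\quad\text{if }\Omega=\D^d,\qquad\qquad \omega_k=v_{|k|}\frac{k!}{|k|!}\quad\text{if }\Omega=\B_d.\]
Here $\alpha_1,\dots,\alpha_d$ are any real numbers, and $(v_n)$ is any positive sequence such that $v_n/(n+1)^{\alpha}$ has a finite positive limit for some real $\alpha$. The Hardy spaces $H^2(\Omega)$, whose norm is that of $L^2(\sigma)$, correspond to $\alpha_i=0$ and to $v_n=\binom{n+d-1}{d-1}^{-1}$. The Bergman, Dirichlet and Drury--Arveson spaces are also included.

An \emph{index set} is a finite set $\Lambda\subset\N^d$ containing $0$. We write $\mcp_\Lambda$ for the span of the monomials $z^k$, $k\in\Lambda$, and $\mcp_\Lambda^0$ for its subspace of polynomials vanishing at the origin. For $\Lambda=\{|k|\leq n\}$ we write $\mcp_n$ and $\mcp_n^0$. If $f\in\mch$ is not identically zero, the \emph{optimal polynomial approximant} (OPA) $p_\Lambda[f]$ is the unique minimizer of $\|1-pf\|$ over $p\in\mcp_\Lambda$. Working with arbitrary $\Lambda$ covers every notion of degree and every ordering of the monomials.

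OPAs entered the study of cyclicity in \cite{BCLSS}, but engineers had long used them, as least squares inverses, to design recursive filters (see the survey \cite{BC}). Their usefulness in one variable comes from the fact that a nonzero OPA in $H^2(\D)$ has no zeros in $\overline{\D}$ \cite{Ch}. Shanks, Treitel and Justice \cite{STJ} conjectured in 1972 that OPAs of polynomials are likewise zero-free in the bidisk. Genin and Kamp \cite{GK} refuted this with a polynomial $f$ that itself vanishes in $\D^2$, and the following statement \cite{DGK} then stood for over forty years (see \cite{SS1,Fe} for related work).

\begin{conjecture}[Weak Shanks Conjecture]
In $H^2(\D^2)$, no OPA of a polynomial that is zero-free on $\overline{\D^2}$ vanishes in $\D^2$.
\end{conjecture}

B\'en\'eteau, Khavinson and Seco \cite{BKS} disproved it in 2024, using Taylor polynomials of $(1-(z_1+z_2)/\sqrt6)^{-5/2}$. Their affine OPA vanishes near $(0.977,0.977)$. They asked how far inside the zeros can go, whether some ordering of the monomials keeps them out, what happens in Dirichlet-type spaces and in the ball, and whether the zeros must leave every compact set as the degree grows. Geronimo and Woerdeman \cite{GW} moved the zero to about $(0.9758,0.9758)$. Nav\'io and Seco \cite{NS} found an affine OPA with a zero inside the polydisk for every choice of $\alpha_1,\dots,\alpha_d$, and recorded a suggestion of Dayan that the zeros might approach the origin. Most recently, Beslikas, Felder and Pfeffer \cite{BFP} proved that in $H^2(\D^2)$ they do, for the affine OPAs of an explicit sequence of polynomials without zeros in $\D^2$.

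Each of these papers exhibits particular affine OPAs. Here we describe all OPAs in the Hardy space. Call $p\in\mcp_\Lambda$ \emph{realizable} (for $\Lambda$, in $\mch$) if for every $R\geq1$ there is a polynomial $f$ without zeros in $R\overline{\Omega}$ such that $p_\Lambda[f]=p$. A nonzero OPA never vanishes at the origin (Lemma \ref{orth}), so only the case $p(0)\neq0$ is of interest.

\begin{theorem}\label{thmA}
Let $\mch=H^2(\Omega)$, let $\Lambda$ be an index set, and let $p\in\mcp_\Lambda$ with $p(0)\neq0$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $p=p_\Lambda[g]$ for some $g\in H^2(\Omega)$.
\item $p$ is realizable.
\item If $q\in\mcp_\Lambda^0$ and $\re(q\bar p)\geq0$ on $\Gamma$, then $\re(q\bar p)=0$ on $\Gamma$.
\end{enumerate}
Moreover, for each $g\in H^2(\Omega)$ with $g(0)\neq0$ and each $R\geq1$, there is a single polynomial $f$ without zeros in $R\overline\Omega$ such that $p_{\Lambda'}[f]=p_{\Lambda'}[g]$ for all index sets $\Lambda'\subset\Lambda$.
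\end{theorem}

For affine polynomials the criterion becomes one inequality.

\begin{corollary}\label{affine}
In $H^2(\D^d)$, a polynomial $c+a_1z_1+\dots+a_dz_d$ with $c\neq0$ is the affine OPA of a polynomial without zeros in $\overline{\D^d}$ if and only if
\[2\max_i|a_i|-\sum_i|a_i|<|c|.\]
For $d=2$ the condition reads $\big||a_1|-|a_2|\big|<|c|$.
\end{corollary}

The choice $1-(z_1+z_2)/\varepsilon$ recovers the main theorems of \cite{BKS} and \cite{BFP}. Our method also applies beyond the Hardy space.

\begin{theorem}\label{thmB}
Let $\mch$ be any Dirichlet-type space on $\Omega$.
\begin{enumerate}[\rm(1)]
\item If $\Omega=\B_d$, then for every index set $\Lambda$, every $p\in\mcp_\Lambda$ with $p(0)\neq0$ is realizable.
\item Let $\Lambda$ be an index set not contained in a line, and let $a\in\C^d$ satisfy $a^k\neq0$ for some $k\in\Lambda\setminus\{0\}$. Then some realizable $p\in\mcp_\Lambda$ has $p(0)=1$ and $p(a)=0$.
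\item If $\Omega=\D^d$, then every holomorphic function on $\D^d$ is a locally uniform limit of polynomials $p$, each of which is realizable for $\{|k|\leq\deg p\}$.
\end{enumerate}
\end{theorem}

The condition on $a$ in (2) is clearly necessary. As soon as $\mcp_\Lambda$ contains $z_1,\dots,z_d$, it says only that $a\neq0$. Hence no ordering of the monomials protects any point other than the origin, in any of these spaces.

Finally, zeros need not leave compact sets as the degree grows.

\begin{theorem}\label{thmC}
Let $p$ be a polynomial such that, for some $\zeta\in\T^d$, the function $\lambda\mapsto p(\lambda\zeta)$ has no zeros in $\overline\D$. Then there is a bounded holomorphic function $f$ without zeros in $\D^d$ such that, in $H^2(\D^d)$, we have $p_\Lambda[f]=p$ for every index set $\Lambda$ with $p\in\mcp_\Lambda$.
\end{theorem}

For instance, all the OPAs of positive degree of one bounded zero-free function can equal $1-(z_1+z_2)/\varepsilon$. The limit of the OPAs of a general $f$, and its lack of stability, were already studied in \cite{DGK}. The point of Theorem \ref{thmC} is that $f$ has no zeros and the OPAs are prescribed.

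Several ingredients have precedents. Condition (c) is a several-variable relative of the notion of infrapolynomial, which goes back to Fekete and to Motzkin and Walsh \cite{Fek,MW}. Our building blocks belong to the family of functions used in \cite{BKS,GW}. The observation that Dirichlet-type norms resemble the Hardy norm in high degree is the basis of \cite{NS}. Theorem \ref{thmC} relies on Rudin's construction of zero-free functions with prescribed boundary modulus \cite{Ru}.

In Section \ref{prelim} we reduce Theorem \ref{thmA} to one statement, Proposition \ref{key}, and extract from it a sign condition that implies realizability. Section \ref{core} proves that proposition. In Section \ref{checking} we verify the sign condition in the cases needed for Corollary \ref{affine} and Theorem \ref{thmB}, and we prove Theorem \ref{thmC}. Section \ref{further} lists some open questions.

\section{Preliminaries}\label{prelim}

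\subsection{Outline of the argument}

Being an OPA amounts to finitely many orthogonality relations.

\begin{lemma}\label{orth}
Let $f\in\mch$ and $p\in\mcp_\Lambda$ be nonzero. If $p=p_\Lambda[f]$, then
\begin{equation}\label{eqorth}
\langle qf,pf\rangle=0\qquad\text{for all }q\in\mcp_\Lambda^0,
\end{equation}
and \eqref{eqorth} implies $p(0)\neq0$. Conversely, if \eqref{eqorth} holds and $f(0)\neq0$, then $p=p_\Lambda[cf]$ with $c=\omega_0\overline{p(0)f(0)}/\|pf\|^2\neq0$.
\end{lemma}

\begin{proof}
We have $p=p_\Lambda[f]$ exactly when $1-pf\perp f\mcp_\Lambda$. Since $1\perp f\mcp_\Lambda^0$, this gives \eqref{eqorth}. If $p(0)=0$, then $q=p$ violates \eqref{eqorth}. For the converse, $1-cpf$ is orthogonal to $f\mcp_\Lambda^0$ by \eqref{eqorth} and to $pf$ by the choice of $c$. Together these span $f\mcp_\Lambda$.
\end{proof}

We regard \eqref{eqorth} as a system of real quadratic equations in the unknown $f$. By a \emph{real polynomial} we mean a real-valued function $u(z)=\sum u_{k,l}z^k\bar z^l$ on $\C^d$, the sum being finite. For such $u$ put
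\[u[f]=\sum_{k,l}u_{k,l}\langle z^kf,z^lf\rangle\in\R.\]
If $u=\re(q\bar p)$, then $u[f]=\re\langle qf,pf\rangle$. In the Hardy space, $u[f]=\int_\Gamma u|f|^2\,d\sigma$, so the equation $u[f]=0$ has no nonzero solution when $u$ has one sign on $\Gamma$ and is not identically zero there. The next result says that this is essentially the only obstruction, even for systems of equations and for zero-free $f$.

\begin{proposition}\label{key}
Let $\mch$ be a Dirichlet-type space. Let $W$ be a finite-dimensional real vector space of real polynomials such that every nonzero $u\in W$ takes a positive value on $\Gamma$. Then for each $R\geq1$ there is a polynomial $f$ without zeros in $R\overline\Omega$ such that $u[f]=0$ for all $u\in W$.
\end{proposition}

We take this for granted until Section \ref{core}. Say that $p\in\mcp_\Lambda$ satisfies the \emph{sign condition} for $\Lambda$ if $p(0)\neq0$ and the only $q\in\mcp_\Lambda^0$ with $\re(q\bar p)\geq0$ on $\Gamma$ is $q=0$.

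\begin{corollary}\label{sign}
A polynomial that satisfies the sign condition for $\Lambda$ is realizable for $\Lambda$ in every Dirichlet-type space on $\Omega$.
\end{corollary}

\begin{proof}
The sign condition, applied to $-q$, shows that Proposition \ref{key} applies to $W=\{\re(q\bar p):q\in\mcp_\Lambda^0\}$. The resulting $f$ has $\re\langle qf,pf\rangle=0$ for all $q\in\mcp_\Lambda^0$. Using both $q$ and $iq$ we get \eqref{eqorth}, and Lemma \ref{orth} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (b) implies (a). If (a) holds, then $\int_\Gamma\re(q\bar p)|g|^2d\sigma=0$ for all $q\in\mcp_\Lambda^0$. A nonzero function in $H^2(\Omega)$ is nonzero almost everywhere on $\Gamma$, so (c) follows.

Assume (c). In the space $\{\re(q\bar p):q\in\mcp_\Lambda^0\}$, let $W$ be a linear complement of the subspace of elements that vanish on $\Gamma$. Those elements satisfy $u[f]=0$ for every $f$, and Proposition \ref{key} applies to $W$. Hence (b) follows as in Corollary \ref{sign}.

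For the last assertion, let $V$ be the space of real polynomials in the span of $z^k\bar z^l$, $k,l\in\Lambda$, and let $V_0=\{u\in V:u[g]=0\}$. An element of $V_0$ either vanishes on $\Gamma$ or takes a positive value there. Passing to a complement as before, we find a polynomial $h$ without zeros in $R\overline\Omega$ such that $u[h]=0$ for all $u\in V_0$. Then $u[h]=t\,u[g]$ for all $u\in V$, where $t=\|h\|^2/\|g\|^2$. Therefore
\[\langle Ph,Qh\rangle=t\langle Pg,Qg\rangle,\qquad P,Q\in\mcp_\Lambda.\]
The OPA $P=p_{\Lambda'}[f]$ is determined by the equations $\langle Pf,Qf\rangle=\overline{Q(0)f(0)}$, $Q\in\mcp_{\Lambda'}$. For $f=ch$ with $c=\overline{h(0)}/(t\,\overline{g(0)})$, these are the equations for $g$ multiplied by $t|c|^2$.
\end{proof}

\subsection{Multipliers of Dirichlet-type spaces}

We need the following standard estimate. It shows in particular that the shifts $S_ih=z_ih$ are bounded on $\mch$, and that uniform convergence on $\rho\Omega$, for some $\rho>1$, implies convergence in $\mch$.

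\begin{lemma}\label{mult}
For each $\rho>1$ there is a constant $C_\rho$ such that
\[\|\phi h\|\leq C_\rho\,\sup_{\rho\Omega}|\phi|\;\|h\|\]
for all $h\in\mch$ and all bounded holomorphic functions $\phi$ on $\rho\Omega$.
\end{lemma}

\begin{proof}
Put $M_k=|k|!/k!$ and $\beta_l=\int_\Gamma|z^l|^2d\sigma$. Thus $\beta_l=1$ on the polydisk and $\beta_l=\binom{|l|+d-1}{d-1}^{-1}M_l^{-1}$ on the ball. There are constants $C$ and $A$ such that
\[\omega_{k+l}\leq C(1+|l|)^A\beta_l\,\omega_k,\qquad k,l\in\N^d.\]
On the polydisk this follows from $1\leq(k_i+l_i+1)/(k_i+1)\leq1+|l|$. On the ball it follows from $M_{k+l}\geq M_kM_l$ and $v_{n+m}\leq C(1+m)^{|\alpha|}v_n$. So multiplication by $z^l$ has norm at most $(C(1+|l|)^A\beta_l)^{1/2}$. If $\phi=\sum c_lz^l$, orthogonality of the monomials in $L^2(\sigma)$ gives $|c_l|\beta_l^{1/2}\leq\rho^{-|l|}\sup_{\rho\Omega}|\phi|$. Now sum over $l$.
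\end{proof}

\section{The core of the construction}\label{core}

The proof of Proposition \ref{key} has three steps:
\begin{enumerate}
\item[(1)] finding zero-free functions $f$ for which $u[f]$ is close to the value of $u$ at a given point of $\Gamma$;
\item[(2)] superposing finitely many of them, with arbitrary positive weights, without creating zeros;
\item[(3)] choosing the weights by a fixed point argument, which makes the equations exact.
\end{enumerate}

Let $\Gamma^*$ be the dense subset of $\Gamma$ where no coordinate vanishes. For $x\in\Gamma^*$ and $1/2\leq r<1$ define
\[\theta_i=\frac{|x_i|^2}{|x_1|^2+\dots+|x_d|^2},\qquad L_x(z)=\sum_{i=1}^d\theta_i\frac{z_i}{x_i},\qquad \ell_{x,r}=1-rL_x.\]
No point of $\overline\Omega$ has larger Euclidean norm than $x$. By the Cauchy--Schwarz inequality, $|L_x|\leq1$ on $\overline\Omega$, and the only point of $\overline\Omega$ where $L_x=1$ is $x$. In particular $\re\ell_{x,r}>0$ on $r^{-1}\Omega$. In this notation the function of \cite{BKS} is $\ell_{x,r}^{-5/2}$ with $x=(1,1)$ and $r=\sqrt{2/3}$.

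\begin{lemma}\label{peak}
There is an integer $K\geq2$, depending only on $\mch$, with the following properties. The norm $N_r=\|\ell_{x,r}^{-K}\|$ does not depend on $x\in\Gamma^*$, and if $E_{x,r}=\ell_{x,r}^{-K}/N_r$, then as $r\to1$:
\begin{enumerate}[\rm(i)]
\item $\|(P-P(x))E_{x,r}\|\to0$ for every polynomial $P$;
\item $\langle E_{x,r},E_{y,r}\rangle\to0$ whenever $x\neq y$;
\item $\|\ell_{x,r}^{-j}\|=o(N_r)$ for $j=0,\dots,K-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$, the numbers $\pi_k=M_k\theta^k$ with $|k|=n$ form a multinomial probability distribution, and $L_x^n=\sum_{|k|=n}\pi_kx^{-k}z^k$. Hence $\|L_x^n\|^2=\sum_{|k|=n}m_k$, where
\[m_k=\pi_k^2\,\omega_k\quad\text{on the polydisk},\qquad m_k=\pi_k\,v_{|k|}\quad\text{on the ball}.\]
On the polydisk $\theta_i=1/d$, and on the ball the sum equals $v_n$, so $\|L_x^n\|$ does not depend on $x$. Since $\sum_{|k|=n}\pi_k^2\geq(n+1)^{-d}$, there are $C,A>0$, depending only on $\mch$, with
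\begin{equation}\label{polybounds}
m_k\leq C(|k|+1)^A\pi_k,\qquad \|L_x^n\|^2\geq C^{-1}(n+1)^{-A}.
\end{equation}
Fix an integer $K$ with $2(K-1)\geq A$. Then
\[N_r^2=\sum_{n=0}^\infty\binom{n+K-1}{K-1}^2r^{2n}\|L_x^n\|^2\]
is independent of $x$ and tends to infinity as $r\to1$. The Taylor coefficients of $\ell_{x,r}^{-K}$ are
\[a_k=\frac{(|k|+K-1)!}{(K-1)!\,k!}\,r^{|k|}\theta^kx^{-k},\]
and $|a_k|^2\omega_k\leq\binom{|k|+K-1}{K-1}^2m_k$.

For $\delta>0$, let $G_\delta$ be the set of $k$ such that $|k|>1/\delta$ and $\big|k_i/|k|-\theta_i\big|<\delta$ for all $i$. For $n>1/\delta$, Hoeffding's inequality \cite{Ho} for the binomial marginals gives
\[\sum_{|k|=n,\;k\notin G_\delta}\pi_k\leq2d\,e^{-2\delta^2n}.\]
Together with \eqref{polybounds}, this yields a constant $C_\delta$ independent of $r$ such that
\begin{equation}\label{tail}
\sum_{k\notin G_\delta}(1+|k|)^2|a_k|^2\omega_k\leq C_\delta.
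\end{equation}

Fix $i$, and let $e_i$ be the $i$th unit multi-index. The $k$th coefficients of $S_i\ell_{x,r}^{-K}$ and $S_i^*\ell_{x,r}^{-K}$ are $a_{k-e_i}$ (zero if $k_i=0$) and $a_{k+e_i}\omega_{k+e_i}/\omega_k$. So the $k$th coefficients of $(S_i-x_i)\ell_{x,r}^{-K}$ and $(S_i^*-\bar x_i)\ell_{x,r}^{-K}$ are $\xi_ka_k$ and $\xi_k'a_k$, where
\begin{align*}
\xi_k&=x_i\left(\frac{k_i}{r\theta_i(|k|+K-1)}-1\right),\\
\xi_k'&=\frac1{x_i}\left(\frac{r\theta_i(|k|+K)}{k_i+1}\cdot\frac{\omega_{k+e_i}}{\omega_k}-|x_i|^2\right).
\end{align*}
Both are $O(1+|k|)$, uniformly in $r$. On both domains $\omega_{k+e_i}/\omega_k\to|x_i|^2$ as $|k|\to\infty$ and $k/|k|\to\theta$. Hence, given $\varepsilon>0$, there is $\delta>0$ such that $|\xi_k|,|\xi_k'|\leq\varepsilon$ for all $k\in G_\delta$ and $r>1-\delta$. By \eqref{tail}, both functions then have squared norm at most $\varepsilon^2N_r^2+O(C_\delta)$. Since $N_r\to\infty$, we conclude that
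\begin{equation}\label{eigen}
\|(S_i-x_i)E_{x,r}\|\to0,\qquad\|(S_i^*-\bar x_i)E_{x,r}\|\to0.
\end{equation}

Writing $P-P(x)=\sum_iP_i\cdot(z_i-x_i)$ with polynomials $P_i$ gives (i). For (ii), choose $i$ with $x_i\neq y_i$. By \eqref{eigen},
\[(x_i-y_i)\langle E_{x,r},E_{y,r}\rangle=\langle S_iE_{x,r},E_{y,r}\rangle-\langle E_{x,r},S_i^*E_{y,r}\rangle+o(1)=o(1).\]
Finally, $\ell_{x,r}E_{x,r}=(1-r)E_{x,r}+r(1-L_x)E_{x,r}$ tends to $0$ by (i). Multiplication by $\ell_{x,r}^{K-j-1}$ is bounded uniformly in $r$, and (iii) follows.
\end{proof}

A sum of several functions $E_{x,r}$ may well have zeros. We therefore add their $K$th roots, which have positive real part, and raise the sum to the power $K$. Fix distinct points $x^{(1)},\dots,x^{(m)}\in\Gamma^*$, and abbreviate $L_j=L_{x^{(j)}}$ and $\ell_j=\ell_{x^{(j)},r}$. For $s\in(0,\infty)^m$ let
\begin{equation}\label{defF}
F_{s,r}=\frac1{N_r}\Bigg(\sum_{j=1}^m\frac{s_j^{1/(2K)}}{\ell_j}\Bigg)^{K}.
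\end{equation}
This function is holomorphic and has no zeros in $r^{-1}\Omega$.

\begin{lemma}\label{superpose}
For all polynomials $P$ and $Q$,
\[\lim_{r\to1}\langle PF_{s,r},QF_{s,r}\rangle=\sum_{j=1}^ms_jP(x^{(j)})\overline{Q(x^{(j)})},\]
uniformly for $s$ in bounded subsets of $(0,\infty)^m$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{mixed}
\|\ell_1^{-n_1}\cdots\ell_m^{-n_m}\|=o(N_r)\qquad\text{if }0\leq n_j<K\text{ for all }j.
\end{equation}
We use induction on $\sum n_j$. If at most one exponent is nonzero, this is Lemma \ref{peak}(iii). Otherwise take $i\neq j$ with $n_i,n_j\geq1$. Since $\re(L_i+L_j)<2$ on $\overline\Omega$, there are $\rho>1$ and $\eta\in(0,2)$ such that $\re(L_i+L_j)\leq2-\eta$ on $\rho\Omega$. Then $\re(\ell_i+\ell_j)\geq\eta$ on $\rho\Omega$ for every $r$. By Lemma \ref{mult}, multiplication by $1/(\ell_i+\ell_j)$ is bounded uniformly in $r$. The identity
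\[\frac1{\ell_i\ell_j}=\frac1{\ell_i+\ell_j}\left(\frac1{\ell_i}+\frac1{\ell_j}\right)\]
now reduces \eqref{mixed} to two cases with a smaller sum of exponents. This proves the claim.

Expand the power in \eqref{defF}. Every term other than the $m$ pure powers is covered by \eqref{mixed}, so
\[\Big\|F_{s,r}-\sum_{j=1}^m\sqrt{s_j}\,E_{x^{(j)},r}\Big\|\to0\]
uniformly for bounded $s$. The lemma follows from parts (i) and (ii) of Lemma \ref{peak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume $W\neq\{0\}$. Fix an inner product $(\cdot,\cdot)$ on $W$, with closed unit ball $B$ and unit sphere $\partial B$. The open sets $\{u:u(x)>0\}$, $x\in\Gamma^*$, cover $\partial B$. So there are distinct $x^{(1)},\dots,x^{(m)}\in\Gamma^*$ such that $\max_ju(x^{(j)})>0$ for all $u\in\partial B$. For $u\in B$ put
\[s_j(u)=\max\{u(x^{(j)}),0\}+\varepsilon.\]
By compactness we can fix $\varepsilon>0$ so small that $\sum_js_j(u)u(x^{(j)})>0$ on $\partial B$. By Lemma \ref{superpose}, $u[F_{s(u),r}]$ converges to this sum uniformly on $B$. Fix $r<1$ such that $F_u=F_{s(u),r}$ satisfies $u[F_u]>0$ for all $u\in\partial B$.

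Next we replace $F_u$ by a polynomial. Taking the principal logarithm of the sum in \eqref{defF}, we write $F_u=\exp g_u$, where $g_u(z)$ is continuous on $B\times r^{-1}\Omega$ and holomorphic in $z$. Let $T_n$ denote the Taylor polynomial of degree $n$, and let $1<\rho<1/r$. By the Cauchy estimates, $T_ng_u\to g_u$ uniformly on $B\times\rho\overline\Omega$. By Lemma \ref{mult}, $\exp(T_ng_u)\to F_u$ in $\mch$, uniformly in $u$. Fix $n$ such that $u[\exp(T_ng_u)]>0$ on $\partial B$. The entire functions $\exp(T_ng_u)$ are bounded away from zero on $B\times2R\overline\Omega$, and their Taylor polynomials converge uniformly on that set. Thus, for a large fixed $n'$, the polynomials
\[f_u=T_{n'}\exp(T_ng_u),\qquad u\in B,\]
have no zeros in $R\overline\Omega$, depend continuously on $u$, and satisfy $u[f_u]>0$ for $u\in\partial B$.

Define a continuous map $\Psi:B\to W$ by $(\Psi(u),w)=w[f_u]$ for all $w\in W$. Then $(\Psi(u),u)>0$ on $\partial B$. If $\Psi$ had no zero, Brouwer's theorem would give a fixed point $u\in\partial B$ of $-\Psi/|\Psi|$, and there $(\Psi(u),u)=-|\Psi(u)|<0$. Hence $\Psi(u)=0$ for some $u\in B$, and $f=f_u$ is the required polynomial.
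\end{proof}

\section{Checking the sign condition}\label{checking}

By Corollary \ref{sign}, Theorem \ref{thmB} is now reduced to statements about polynomials on $\Gamma$, in which the space $\mch$ no longer appears.

\subsection{The ball}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Suppose that $p(0)\neq0$, that $q(0)=0$, that $q\not\equiv0$, and that $\re(q\bar p)\geq0$ on the sphere. Near the origin, $q/p$ is holomorphic and nonconstant, and it vanishes at $0$. By the open mapping theorem there are $a\in\B_d$ and $c>0$ with $p(a)\neq0$ and $q(a)=-cp(a)$. Let $Y$ be the hypersurface $\{q+cp=0\}$, which contains $a$. On $Y\cap\Gamma$ we have
\[0\leq\re(q\bar p)=-c|p|^2,\]
so $p=0$ there. But $Y$ has pure dimension $d-1\geq1$. By the maximum principle for analytic sets \cite{Chi}, the maximum of $|p|$ over $Y\cap\overline{\B_d}$ is attained on $Y\cap\Gamma$. This contradicts $p(a)\neq0$. So $p$ satisfies the sign condition.
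\end{proof}

Part (2) for the ball follows at once. In the rest of this section $\Omega=\D^d$.

\subsection{One zero-free slice is enough}

\begin{lemma}\label{slice}
Let $\nu\in\Z^d$ satisfy $\nu\cdot k>0$ for all $k\in\Lambda\setminus\{0\}$. For $p=\sum c_kz^k\in\mcp_\Lambda$ and $\zeta\in\T^d$ put
\[p_\zeta(\lambda)=\sum_{k\in\Lambda}c_k\zeta^k\lambda^{\nu\cdot k}.\]
If some $p_\zeta$ has no zeros in $\overline\D$, then $p$ satisfies the sign condition for $\Lambda$.
\end{lemma}

\begin{proof}
The set $U$ of such $\zeta$ is open in $\T^d$, and $p(0)=p_\zeta(0)\neq0$. Let $q\in\mcp_\Lambda^0$ satisfy $\re(q\bar p)\geq0$ on $\T^d$. For $|\lambda|=1$, the numbers $p_\zeta(\lambda)$ and $q_\zeta(\lambda)$ are the values of $p$ and $q$ at $(\lambda^{\nu_1}\zeta_1,\dots,\lambda^{\nu_d}\zeta_d)\in\T^d$. So for $\zeta\in U$ the function $q_\zeta/p_\zeta$ is holomorphic on $\overline\D$, has nonnegative real part on $\T$, and vanishes at $0$. It is therefore identically zero. Thus $q$ vanishes on $U$, and so $q=0$.
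\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
Let $L=\sum a_iz_i$ and $p=c+L$. By the polygon inequality,
\[\min_{\T^d}|L|=\max\Big\{0,\;2\max_i|a_i|-\sum_i|a_i|\Big\}.\]
If this minimum is less than $|c|$, Lemma \ref{slice} applies with $\nu=(1,\dots,1)$, and $p$ is realizable. Otherwise $\re(L\bar p)\geq|L|(|L|-|c|)\geq0$ on $\T^d$, and this function has integral $\|L\|^2>0$. Then condition (c) of Theorem \ref{thmA} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The convex cone $\mathcal C$ generated by $\Lambda$ is rational, polyhedral and pointed. It has at least two extreme rays, and each of them is spanned by an element of $\Lambda$. Write the given $k$ as a positive combination of such elements, and let $\mu$ be one that occurs. Then $\mu_i>0$ implies $k_i>0$, so $a^\mu\neq0$. Let $\mu'\in\Lambda$ span another extreme ray.

Choose $\nu',\nu''\in\Z^d$ defining linear forms that are nonnegative on $\mathcal C$ and vanish there exactly on the rays of $\mu$ and of $\mu'$, respectively. The form defined by
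\[\nu=(\nu''\cdot\mu)\,\nu'+(\nu'\cdot\mu')\,\nu''\]
is positive on $\mathcal C\setminus\{0\}$, and $\nu\cdot\mu=\nu\cdot\mu'$. Pick a sign such that $a^\mu\pm a^{\mu'}\neq0$, and set
\[p(z)=1-\frac{z^\mu\pm z^{\mu'}}{a^\mu\pm a^{\mu'}}.\]
Then $p(0)=1$ and $p(a)=0$. Since $\mu\neq\mu'$, there is $\zeta\in\T^d$ with $\zeta^\mu\pm\zeta^{\mu'}=0$. For this $\zeta$ we have $p_\zeta\equiv1$, and Lemma \ref{slice} applies.
\end{proof}

\subsection{Density}

A polynomial such as $1-2z_1$ has no zero-free slice, so Theorem \ref{thmB}(3) needs a different mechanism. We force $p$ and $q$ to share more zeros than B\'ezout's theorem allows. Let
\[Q_n(z)=z_1^n+z_1^{3n}+z_2^{3n}.\]

\begin{lemma}\label{dense}
Let $P$ be a polynomial with $P(0)\neq0$. There is a bounded sequence of positive numbers $(\tau_n)_{n>\deg P}$ such that $P+\tau_nQ_n$ satisfies the sign condition for $\{|k|\leq3n\}$.
\end{lemma}

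Since $Q_n\to0$ locally uniformly in $\D^d$, and such $P$ are dense among the holomorphic functions on $\D^d$, the lemma implies Theorem \ref{thmB}(3).

\begin{proof}
The function $1+X+Y$ vanishes at two points of $\T^2$, namely $(e^{\pm2\pi i/3},e^{\mp2\pi i/3})$. At each of them its angular derivatives $iX$ and $iY$ are linearly independent over $\R$. So for some $\eta>0$ these points have disjoint closed neighborhoods that $1+X+Y$ maps homeomorphically onto $\eta\overline\D$. On $\T^2$ we have
\[Q_n=z_1^n(1+X+Y),\qquad (X,Y)=(z_1^{2n},\,z_1^{-n}z_2^{3n}),\]
and $(z_1,z_2)\mapsto(X,Y)$ is a covering of $\T^2$ of degree $6n^2$. The two neighborhoods lift to $12n^2$ disjoint closed topological disks $\Delta\subset\T^2$. On each $\partial\Delta$, the function $Q_n$ has modulus $\eta$ and winding number $\pm1$.

Eisenstein's criterion, at a simple root of $1+z_1^{2n}$, shows that $Q_n$ is irreducible in $\C[z_1,z_2]$. Among the polynomials of degree at most $3n$ in two variables, the irreducible ones of degree exactly $3n$ form a Zariski open set. Indeed, its complement is the cone over finitely many images of products of projective spaces under multiplication. So $Q_n+tP(z_1,z_2,1,\dots,1)$ is irreducible for all but finitely many $t$. Put $\tau=\sup_{\D^d}|P|/\eta$. We can then choose $\tau_n\in(\tau,\tau+1)$ such that, with $p=P+\tau_nQ_n$, the polynomial $p(\cdot,\cdot,\zeta)$ is irreducible for all $\zeta$ in a neighborhood $U$ of $(1,\dots,1)$ in $\T^{d-2}$. (If $d=2$, the parameter $\zeta$ is absent.)

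Let $q\in\mcp_{3n}^0$ satisfy $\re(q\bar p)\geq0$ on $\T^d$. Then
\begin{equation}\label{pyth}
|p+tq|^2\geq|p|^2+t^2|q|^2\qquad\text{on }\T^d,\quad 0\leq t\leq1.
\end{equation}
Fix $\zeta\in U$ and view all polynomials as functions of $(z_1,z_2)$. On each $\partial\Delta$ we have $|P|<\tau_n|Q_n|$, so $p$ has no zeros there and has winding number $\pm1$. By \eqref{pyth} and homotopy, the same is true of $p+q$. Hence $p+q$ has a zero in $\Delta$, and by \eqref{pyth} it is a common zero of $p$ and $q$.

Thus $p(\cdot,\cdot,\zeta)$ and $q(\cdot,\cdot,\zeta)$ have at least $12n^2>(3n)^2$ common zeros. By B\'ezout's theorem and irreducibility, $q(\cdot,\cdot,\zeta)=c\,p(\cdot,\cdot,\zeta)$ for a constant $c$. Since $\deg q\leq3n$, the number $c\tau_n$ is the coefficient of $z_2^{3n}$ in $q$, so $c$ does not depend on $\zeta$. Then $q=cp$ on $\T^2\times U$, and hence everywhere. Evaluating at the origin gives $c=0$.
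\end{proof}

\subsection{All degrees at once}

We use the following theorem of Rudin \cite[Theorems 2.4.2 and 2.3.1]{Ru}. If $\psi$ is positive and continuous on $\T^d$, there is a nonnegative singular measure $\mu$ such that the Poisson integral of $\psi\,d\sigma-d\mu$ is the real part of a holomorphic function $g$ on $\D^d$, and $\re g$ has radial limit $\psi$ almost everywhere. In particular $e^g$ is bounded, has no zeros, and has boundary modulus $e^\psi$.

\begin{proof}[Proof of Theorem \ref{thmC}]
It suffices to find a continuous function $w\geq1$ on $\T^d$ such that
\begin{equation}\label{weight}
\int_{\T^d}q\,\bar p\,w\,d\sigma=0\qquad\text{for every polynomial $q$ with }q(0)=0.
\end{equation}
Indeed, Rudin's theorem with $\psi=\frac12\log(2w)$ then gives a bounded zero-free $f$ that satisfies \eqref{eqorth} for every $\Lambda$, and the constant $c$ in Lemma \ref{orth} does not depend on $\Lambda$.

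Let $n=\deg p$, and let $U$ be the set of $\zeta\in\T^d$ such that $p(\lambda\zeta)\neq0$ for all $\lambda\in\overline\D$. This set is open, nonempty, and invariant under the rotations $\zeta\mapsto e^{it}\zeta$. Choose a continuous function $\chi\geq0$, $\chi\not\equiv0$, that is invariant under these rotations and has compact support in $U$. The form $\int G\bar H\chi\,d\sigma$ is an inner product on $\mcp_n^0$. So there is $H\in\mcp_n^0$ with
\begin{equation}\label{riesz}
\int G\bar H\chi\,d\sigma=-\int G|p|^2\,d\sigma\qquad\text{for all }G\in\mcp_n^0.
\end{equation}
With $C=2\max_{\T^d}|H|$, define
\[w=1+\frac{\chi\,(C+H+\bar H)}{|p|^2},\]
where the second term is $0$ outside the support of $\chi$. Then $w$ is continuous and $w\geq1$.

Given a polynomial $q$ with $q(0)=0$, let $G\in\mcp_n^0$ be the Taylor polynomial of degree $n$ of $q/p$ at the origin. The polynomial $q-pG$ has only terms of degree greater than $n$, so
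\[\int q\bar p\,d\sigma=\int G|p|^2\,d\sigma.\]
For $\zeta\in U$, the function $\lambda\mapsto(q/p)(\lambda\zeta)$ is holomorphic on $\overline\D$ and equals $G(\lambda\zeta)+O(\lambda^{n+1})$. Hence, on the circle $\{\lambda\zeta:|\lambda|=1\}$, the function $(q/p)(C+H)$ has mean zero, and $(q/p)\bar H$ has the same mean as $G\bar H$. By the invariance of $\chi$,
\[\int q\bar p\,(w-1)\,d\sigma=\int G\bar H\chi\,d\sigma.\]
Adding the last two identities and using \eqref{riesz}, we obtain \eqref{weight}.
\end{proof}

\begin{remark}
If $p$ vanishes somewhere in $\D^d$, the function $f$ of Theorem \ref{thmC} cannot be a polynomial without zeros in $\overline{\D^d}$. Such a polynomial is cyclic, so its OPAs of degree $n$ converge to $1/f$ locally uniformly as $n\to\infty$. The restriction to finitely many index sets in Theorem \ref{thmA} is therefore necessary.
\end{remark}

\section{Further work}\label{further}

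Our proof gives no bound on the degree of $f$. In the explicit family of \cite{BFP}, degree $O(\varepsilon^{-2})$ suffices to bring a zero of the affine OPA within $\varepsilon$ of the origin. What is the smallest possible degree? How does the degree needed to realize $1+a_1z_1+a_2z_2$ depend on $a_1$ and $a_2$?

We have found all the realizable polynomials in $H^2(\D^d)$ and in every Dirichlet-type space on the ball. For the other spaces on the polydisk we have shown only that the sign condition is sufficient. It is not necessary when some $\alpha_i$ is negative, because OPAs of one variable can then vanish in the disk \cite{BKLSS,NS}. What is the correct condition in those spaces, and do zero-free polynomials still produce every nonzero OPA?

Theorem \ref{thmB}(2) leaves out index sets contained in a line. Some exception is needed: for $\Lambda=\{0,k,\dots,nk\}$ the problem in $H^2(\D^d)$ is the classical one in the single variable $z^k$. For which collinear sets with gaps do the OPAs remain zero-free?

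Finally, which polynomials can be the eventual value of a sequence of OPAs, as in Theorem \ref{thmC}? Is it enough that they satisfy the sign condition in every degree?

\begin{thebibliography}{99}

\bibitem{BC} C. B\'en\'eteau and R. Centner, \emph{A survey of optimal polynomial approximants, applications to digital filter design, and related open problems}, arXiv:2102.01725.

\bibitem{BCLSS} C. B\'en\'eteau, A. A. Condori, C. Liaw, D. Seco and A. A. Sola, \emph{Cyclicity in Dirichlet-type spaces and extremal polynomials}, J. Anal. Math. \textbf{126} (2015), 259--286.

\bibitem{BKLSS} C. B\'en\'eteau, D. Khavinson, C. Liaw, D. Seco and B. Simanek, \emph{Zeros of optimal polynomial approximants: Jacobi matrices and Jentzsch-type theorems}, Rev. Mat. Iberoam. \textbf{35} (2019), 607--642.

\bibitem{BKS} C. B\'en\'eteau, D. Khavinson and D. Seco, \emph{A counterexample to the weak Shanks conjecture}, arXiv:2405.16943.

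\bibitem{BFP} A. Beslikas, C. Felder and D. T. Pfeffer, \emph{Optimal polynomial approximants vanishing arbitrarily close to the origin}, arXiv:2611.26723.

\bibitem{Chi} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{Ch} C. K. Chui, \emph{Approximation by double least-squares inverses}, J. Math. Anal. Appl. \textbf{75} (1980), 149--163.

\bibitem{DGK} P. Delsarte, Y. Genin and Y. Kamp, \emph{Planar least-squares inverse polynomials. Part II: Asymptotic behavior}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 336--344.

\bibitem{Fek} M. Fekete, \emph{On the structure of extremal polynomials}, Proc. Nat. Acad. Sci. U.S.A. \textbf{37} (1951), 95--103.

\bibitem{Fe} C. Felder, \emph{Some remarks on Shanks-type conjectures}, arXiv:2405.02405.

\bibitem{GK} Y. Genin and Y. Kamp, \emph{Counterexample in the least-square inverse stabilisation of 2D recursive filters}, Electron. Lett. \textbf{11} (1975), 330--331.

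\bibitem{GW} J. S. Geronimo and H. J. Woerdeman, \emph{A Fourier analysis approach to disprove the weak Shanks conjecture}, arXiv:2508.15938.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{MW} T. S. Motzkin and J. L. Walsh, \emph{Underpolynomials and infrapolynomials}, Illinois J. Math. \textbf{1} (1957), 406--426.

\bibitem{NS} O. Nav\'io and D. Seco, \emph{Polynomial counterexamples to Shanks' conjecture in Dirichlet-type spaces over the bidisc}, arXiv:2609.37180.

\bibitem{Ru} W. Rudin, \emph{Function Theory in Polydiscs}, W. A. Benjamin, New York, 1969.

\bibitem{SS1} M. Sargent and A. A. Sola, \emph{Optimal approximants and orthogonal polynomials in several variables}, arXiv:2002.08790.

\bibitem{STJ} J. L. Shanks, S. Treitel and J. H. Justice, \emph{Stability and synthesis of two-dimensional recursive filters}, IEEE Trans. Audio Electroacoust. \textbf{20} (1972), 115--128.

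\end{thebibliography}

\end{document}
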